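\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tu}{\widetilde{u}}

\title[Fractional Navier-Stokes equations with vacuum]
{A short proof of global existence and exponential decay for the fractional inhomogeneous Navier-Stokes equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wang and Ye proved that the inhomogeneous incompressible Navier-Stokes equations in $\R^n$, $n\ge3$, with dissipation $(-\Delta)^{\frac12+\frac n4}$ have a unique, exponentially decaying global strong solution for large data with vacuum. A short and self-contained proof of the full theorem is given. The energy identities are written in terms of the acceleration, which reduces the a priori estimates to three scalar differential inequalities. All of them hold for one globally solvable Fourier truncation, so that no local existence theory is needed.
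\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for an incompressible fluid with variable density and fractional dissipation:
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\qquad x\in\R^n,\ t>0,\vspace{1mm}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+(-\Delta)^{\alpha}u+\nabla p=0,\vspace{1mm}\\
\dv u=0,\vspace{1mm}\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the pressure $p$. The viscosity is normalized to one, and $(-\Delta)^\alpha$ is the Fourier multiplier with symbol $|\xi|^{2\alpha}$.

For $\alpha=1$ and densities that may vanish, global weak solutions go back to Simon \cite{Simon} and P.-L. Lions \cite{PLL}. Choe-Kim \cite{CK} constructed local strong solutions under a compatibility condition, which J. Li \cite{Li} removed by means of time weights. He-Li-L\"u \cite{HLL} found that small solutions in $\R^3$ decay exponentially if $\rho_0\in L^{3/2}$, because the dissipation then dominates the kinetic energy. We refer to \cite{DM,PT,HSWZ} for merely bounded densities and to \cite{FLW} for recent work on exponential decay in the plane.

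For $\alpha\ge\frac12+\frac n4$, no smallness is required. This is due to J.-L. Lions \cite{JLL} for constant density and to Fang-Zi \cite{FZ} for densities with a positive lower bound. Wang-Ye \cite{WY} allowed vacuum at the critical exponent $\alpha=\frac12+\frac n4$ and obtained exponential decay; see \cite{YK} for related results in magnetohydrodynamics. The argument of \cite{WY} is the only proof of this theorem known to us. It starts from a local existence lemma, stated by analogy with \cite{CK,Li}, and continues with a long series of weighted estimates. Our purpose is to give a simpler proof that includes the construction of the solution.

From now on $n\ge3$ is fixed, all constants may depend on $n$, and
\[
\alpha=\frac{n+2}{4},\qquad m=\frac{2n}{n+2},\qquad \ell=\frac{4n}{n+6},\qquad r=\frac{4n}{n+2},\qquad q=\frac{4n}{n-2}.
\]
H\"older's inequality will be used mostly through the relations
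\[
\frac1q+\frac1r=\frac12,\qquad \frac1m+\frac2q=1,\qquad \frac1\ell+\frac1q=\frac1m .
\]
We write $\|\cdot\|_\kappa$ for the norm of $L^\kappa=L^\kappa(\R^n)$, $\int f$ for $\int_{\R^n}f\,dx$, and $f_t$ for $\partial_tf$. We set $\Lambda=(-\Delta)^{1/2}$ and $A=(-\Delta)^\alpha=\Lambda^{1+\frac n2}$. Since $\alpha<\frac n2$, the space $\dot H^\alpha$ is realized as usual inside $L^q$, and
\[
V=\{v\in\dot H^\alpha:\ \dv v=0\},\qquad \|v\|_V=\|\Lambda^\alpha v\|_2,
\]
is a Hilbert space. A strong solution satisfies the equations almost everywhere, and its density and momentum tend to $\rho_0$ and $\rho_0u_0$ in the sense of distributions as $t\to0$. The statement $\sqrt\rho\,u_{tt}\in L^2$ means that the distribution $\rho u_{tt}:=(\rho u_t)_t-\rho_tu_t$ equals $\sqrt\rho\,g$ for some $g\in L^2$.

The result to be proved is \cite[Theorem 1.1]{WY}.

\begin{thm}\label{main}
Let $n\ge3$ and $\alpha=\frac12+\frac n4$. Suppose that
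\[
0\le\rho_0\in L^m\cap L^\infty,\qquad \nabla\rho_0\in L^\ell\cap L^2,\qquad u_0\in V.
\]
Then \eqref{NS} has exactly one global strong solution such that, whenever $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in L^\infty(0,T;L^m\cap L^\infty),\qquad \nabla\rho\in L^\infty(0,T;L^\ell\cap L^2),\\
u\in L^\infty(0,T;V),\qquad Au\in L^2(0,T;L^2)\cap L^\infty(\tau,T;L^q),\\
u_t\in L^\infty(\tau,T;V),\qquad \sqrt\rho\,u_t\in L^\infty(\tau,T;L^2),\\
\sqrt\rho\,u_{tt}\in L^2(\tau,T;L^2),\qquad p\in L^\infty(\tau,T;H^1\cap W^{1,q}).
\end{gathered}
\end{equation}
For all $t\ge1$ it satisfies
\begin{equation}\label{decay}
\|u(t)\|_V^2+\|\sqrt\rho\,u_t(t)\|_2^2+\|Au(t)\|_{L^2\cap L^q}^2+\|u_t(t)\|_V^2+\|p(t)\|_{H^1\cap W^{1,q}}^2\le\widetilde Ce^{-\gamma t}.
\end{equation}
Here $\gamma>0$ depends only on $\|\rho_0\|_m$, and $\widetilde C$ only on $\|\rho_0\|_m$, $\|\rho_0\|_\infty$, $\|\nabla\rho_0\|_2$ and $\|u_0\|_V$.
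\end{thm}

\begin{rem}
The further hypothesis $\sqrt{\rho_0}\,u_0\in L^2$ of \cite{WY} is automatic, since $\int\rho_0|u_0|^2\le\|\rho_0\|_m\|u_0\|_q^2$.
\end{rem}

\begin{rem}
In \cite{WY} the initial condition is written as $u(x,0)=u_0(x)$. With vacuum it has to be imposed on the momentum, as in \cite{Li,HLL}: if $\rho_0=0$, then $u=0$ for $t>0$, whatever $u_0$ is. Nothing is lost by this reading. The appendix shows that $u(t)\to u_0$ strongly in $V$ whenever some solution in the class \eqref{class} has the initial trace $u_0$.
\end{rem}

Let us explain where the proof becomes shorter. Put $b=u\cdot\nabla u$ and let $a=u_t+b$ be the acceleration, so that the momentum equation is $\rho a+Au+\nabla p=0$. We keep $a$ and $b$ unexpanded in all the energy identities, and remove the mixed products by
\begin{equation}\label{polar}
2a\cdot u_t=|a|^2+|u_t|^2-|b|^2,\qquad 2a_t\cdot u_{tt}=|a_t|^2+|u_{tt}|^2-|b_t|^2 .
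\end{equation}
The fields $u_t$, $a$ and $b$ obey the same bounds in terms of
\begin{equation}\label{E}
E_1=\|u\|_V^2,\qquad E_2=\|\sqrt\rho\,u_t\|_2^2+E_1^2,\qquad E_3=\|u_t\|_V^2+E_1E_2,
\end{equation}
and a few lines lead to
\[
E_1'+\gamma E_1+E_2\le CE_1^2,\qquad E_2'+E_3\le CE_1E_2 .
\]
The largest saving is in the estimate of $u_{tt}$, the longest step of \cite{WY}. There it involves about a dozen integrals, two weighted Gronwall arguments and a distinction between $n<6$ and $n\ge6$. Here the functional $G=\|u_t\|_V^2+\int\rho_t|a|^2$ satisfies an identity with three error terms, which gives
\[
G'+\|\sqrt\rho\,u_{tt}\|_2^2\le C_\tau E_3\qquad\text{for }t\ge\tau/2 .
\]
The right-hand side is already known to be integrable with an exponentially small tail, so it is enough to integrate.

To construct the solution, we restrict the frequencies of $u$ to the region between two cubes. The corresponding projection is orthogonal in $L^2$, which preserves the energy identities. It is also uniformly bounded in $L^q$, which preserves the $L^q$ estimate for the Stokes system. Removing the low frequencies lets us add a constant to the density without losing the exponential decay. Hence a single limit removes the truncation and restores the vacuum.

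Several ingredients are borrowed. The decay mechanism \eqref{poincare} and the order of the estimates come from \cite{HLL,WY}. The uniqueness proof is that of \cite{WY,Li}, with the Gronwall argument of \cite{Li} written out directly. Estimates based on the material derivative and on time weights go back to Hoff \cite{Hoff}, and combining successive energies with polynomial weights is a familiar device, used for instance by H\'erau \cite{Herau}. Our scheme is a variant of the semi-Galerkin method \cite{AKM,CK,Li}. Truncation over cubes, chosen for its bounds in Lebesgue spaces, was applied to a different fluid problem by Hajduk-Robinson \cite{HR}.

Section 2 contains the proof of Theorem \ref{main}. The appendix, which is not needed for that proof, identifies the initial trace of the velocity.

\section{The proof of Theorem \ref{main}}

We first construct smooth global approximate solutions. Three lemmas then bound them uniformly, after which we pass to the limit and prove uniqueness.

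Besides Rellich's theorem and Bernstein's inequalities \cite[Chapter 2]{BCD}, we use the following classical facts \cite[Chapters II--V]{Stein}. Let $1<\kappa<\infty$.
\begin{itemize}
\item The Riesz transforms, and hence the Leray projection $\PP$, are bounded on $L^\kappa$.
\item The Fourier multiplier whose symbol is the indicator function of $[-R,R]^n$ is bounded on $L^\kappa$, uniformly in $R>0$.
\item (Sobolev) $\Lambda^{-\beta}$ is bounded from $L^\kappa$ to $L^\nu$ if $\beta>0$ and $\frac1\nu=\frac1\kappa-\frac\beta n>0$.
\end{itemize}

\subsection{Basic inequalities and approximate solutions}

\begin{lemma}\label{Lineq}
For $v\in V$, with $C$ depending only on $n$,
\begin{gather}
\|v\|_q+\|\nabla v\|_r\le C\|v\|_V,\qquad \|v\cdot\nabla w\|_2\le C\|v\|_V\|\nabla w\|_r,\label{I1}\\
\|\nabla(v\cdot\nabla v)\|_r\le C\|v\|_V\|Av\|_2,\label{I2}\\
\|v\|_\infty+\|\nabla v\|_n\le C(\|v\|_V+\|Av\|_2),\label{I3}\\
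\|\nabla v\|_\infty^2\le C\|v\|_V\|Av\|_q,\label{I4}
\end{gather}
whenever the right-hand sides are finite. Also, $\|w\|_q\le C\|\nabla w\|_r$ for $w\in W^{1,r}$.
\end{lemma}

\begin{proof}
Sobolev's and H\"older's inequalities give \eqref{I1} and the last assertion. They also give
\[
\|\nabla(v\cdot\nabla v)\|_r\le\|\nabla v\|_{2r}^2+\|v\|_q\|\nabla^2v\|_n\le C\|\Lambda^{3\alpha/2}v\|_2^2+C\|v\|_V\|Av\|_2,
\]
and \eqref{I2} follows by interpolation. The left-hand side of \eqref{I3} is at most $C\|\widehat v\|_1+C\|\Lambda^{n/2}v\|_2$, so \eqref{I3} follows from $\alpha<\frac n2<2\alpha$. Finally, by Bernstein's inequalities the dyadic blocks of $v$ satisfy
\[
\|\nabla\dot\Delta_jv\|_\infty\le C\min\{2^{j\alpha}\|v\|_V,\ 2^{-j\alpha}\|Av\|_q\}.
\]
Summation over $j\in\mathbb Z$ gives \eqref{I4}.
\end{proof}

For an integer $k\ge2$, let $Q_k=[-k,k]^n\setminus[-\frac1k,\frac1k]^n$. Let $H_k$ be the space of real divergence-free fields in $L^2$ whose Fourier transform vanishes outside $Q_k$. All $H^s$ norms are equivalent on $H_k$. The orthogonal projection onto $H_k$ is $\PP_k=\PP\,\mathbf 1_{Q_k}(D)$. It is bounded on $L^q$ uniformly in $k$ and has norm at most one on $V$. As $k\to\infty$, it converges strongly to $\PP$ on $L^2$ and to the identity on $V$.

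Let $\eta_k\ge0$ be a standard sequence of mollifiers, and put $\eps_k=k^{-2\alpha}$ and $\rho_0^k=\eta_k*\rho_0+\eps_k$. We consider
\begin{equation}\label{app}
\left\{\begin{array}{l}
\rho_t+u\cdot\nabla\rho=0,\vspace{1mm}\\
\PP_k(\rho a)+Au=0,\qquad a=u_t+b,\quad b=u\cdot\nabla u,\vspace{1mm}\\
(\rho,u)|_{t=0}=(\rho_0^k,\PP_ku_0).
\end{array}\right.
\end{equation}
With $S$ the norm of the embedding $V\subset L^q$, we define
\[
\gamma=(1+S^2\|\rho_0\|_m)^{-1}.
\]

\begin{lemma}\label{Lapp}
Problem \eqref{app} has a global smooth solution with $u\in C^\infty([0,\infty);H_k)$ and with every derivative of $\rho$ bounded on bounded time intervals. It satisfies
\begin{gather}
0\le\rho-\eps_k\le\|\rho_0\|_\infty,\qquad \|\rho-\eps_k\|_m\le\|\rho_0\|_m,\label{rho}\\
\gamma\|\sqrt\rho\,v\|_2^2\le\|v\|_V^2\qquad\text{for all }v\in H_k,\label{poincare}\\
2\gamma\int_0^\infty\|u\|_V^2\,dt\le\|u_0\|_V^2.\label{energy}
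\end{gather}
\end{lemma}

\begin{proof}
Let $v$ belong to the closed ball of radius $R=\|\PP_ku_0\|_2+1$ in $C([0,T];H_k)$, and let $\rho[v]$ be $\rho_0^k$ transported by the flow of $v$. The flow preserves measure, so $\rho[v]$ satisfies \eqref{rho}. Integration along characteristics gives
\[
\|\nabla\rho[v]\|_\infty\le e^{C_kRT}\|\nabla\rho_0^k\|_\infty,\qquad
\|\rho[v]-\rho[\bar v]\|_\infty\le C_kT\sup_{[0,T]}\big(\|\nabla\rho[v]\|_\infty\|v-\bar v\|_2\big).
\]
The operator $M_\rho\varphi=\PP_k(\rho\varphi)$ on $H_k$ is bounded and symmetric, and $M_\rho\ge\eps_k$ if $\rho\ge\eps_k$. Its inverse is therefore bounded by $\eps_k^{-1}$ and is Lipschitz in $\rho$ for the $L^\infty$ norm. It follows that
\[
v\longmapsto\PP_ku_0-\int_0^tM_{\rho[v]}^{-1}\big(Av+\PP_k(\rho[v]\,v\cdot\nabla v)\big)\,ds
\]
is a contraction of the ball if $T$ is small in terms of $k$, $R$, $\|\rho_0\|_\infty$ and $\|\nabla\rho_0^k\|_\infty$. The fixed point solves \eqref{app}, and repeated differentiation of the equations gives the stated smoothness.

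Testing the second equation with $2u$ yields
\[
\frac d{dt}\|\sqrt\rho\,u\|_2^2+2\|u\|_V^2=0 .
\]
Since $\rho\ge\eps_k$, the norm $\|u\|_2$ stays bounded. Hence $\|\nabla\rho\|_\infty$ grows at most exponentially, and the solution is global. On $Q_k$ we have $|\xi|^{2\alpha}\ge\eps_k$, so for $v\in H_k$,
\[
\int\rho|v|^2\le\|\rho-\eps_k\|_m\|v\|_q^2+\eps_k\|v\|_2^2\le(S^2\|\rho_0\|_m+1)\|v\|_V^2 .
\]
This is \eqref{poincare}. Applied at $t=0$, it turns the energy identity into \eqref{energy}.
\end{proof}

In the next three subsections, $(\rho,u)$ is this approximate solution and $E_1,E_2,E_3$ are defined by \eqref{E}. The letter $C$ denotes constants depending only on $\|\rho_0\|_m$, $\|\rho_0\|_\infty$ and $\|u_0\|_V$. Constants $C_\tau$ may depend in addition on $\tau$ and $\|\nabla\rho_0\|_2$. None of them depends on $k$.

\subsection{Exponential decay of $E_1$ and time-weighted estimates of $E_2$ and $E_3$}

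We begin by recording what these quantities control. By \eqref{I1} we have $\|b\|_2\le CE_1$, and by \eqref{app} we have $\|Au\|_2\le\|\rho a\|_2$. Thus
\begin{equation}\label{B2}
\|\sqrt\rho\,u_t\|_2^2+\|\sqrt\rho\,b\|_2^2+\|\sqrt\rho\,a\|_2^2+\|Au\|_2^2\le CE_2 .
\end{equation}
Now \eqref{I2} gives $\|\nabla b\|_r^2\le CE_1E_2$. Since $\|Au\|_q=\|\PP_k(\rho a)\|_q\le C\|a\|_q\le C\|\nabla a\|_r$ and $b_t=u_t\cdot\nabla u+u\cdot\nabla u_t$, we obtain from \eqref{I1}
\begin{equation}\label{B3}
\|\nabla b\|_r^2+\|\nabla a\|_r^2+\|a\|_q^2+\|Au\|_q^2\le CE_3,\qquad \|b_t\|_2^2\le CE_1E_3 .
\end{equation}
Finally, $\rho_t=-\dv(\rho u)$, so \eqref{I1}, \eqref{B2} and \eqref{B3} imply
\begin{equation}\label{Bt}
\Big|\int\rho_t|f|^2\Big|=2\Big|\int\rho f\cdot(u\cdot\nabla f)\Big|\le C(E_1E_2E_3)^{1/2}\qquad\text{for }f=a\text{ and }f=b .
\end{equation}

\begin{lemma}\label{Lmain}
We have $\int_0^\infty E_2\,dt\le C$ and, for every $s\ge0$,
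\begin{equation}\label{key}
\sup_{t\ge s}\big(E_1(t)+(t-s)E_2(t)\big)+\int_s^\infty(t-s)E_3(t)\,dt\le Ce^{-\gamma s}.
\end{equation}
\end{lemma}

\begin{proof}
Testing the momentum equation in \eqref{app} with $2u_t$ and using \eqref{polar}, we find
\[
E_1'+\int\rho\big(|a|^2+|u_t|^2\big)=\int\rho|b|^2\le CE_1^2 .
\]
Testing it with $u$ gives $E_1=-\int\rho a\cdot u$, whence $\gamma E_1\le\int\rho|a|^2$ by \eqref{poincare}. Therefore
\begin{equation}\label{D1}
E_1'+\gamma E_1+E_2\le CE_1^2 .
\end{equation}
By \eqref{energy}, $\int_0^\infty E_1\,dt\le C$. Gronwall's inequality now gives $E_1(s)\le Ce^{-\gamma s}$, and integration of \eqref{D1} gives $\int_0^\infty E_2\,dt\le C$.

The time derivative of the momentum equation is
\begin{equation}\label{appt}
\PP_k(\rho a_t+\rho_ta)+Au_t=0 .
\end{equation}
We test it with $2u_t$, write $a_t=u_{tt}+b_t$, and apply \eqref{polar} to $2\rho_t\,a\cdot u_t$. The result is
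\[
\frac d{dt}\int\rho|u_t|^2+2\|u_t\|_V^2=\int\rho_t\big(|b|^2-|a|^2\big)-2\int\rho\,b_t\cdot u_t .
\]
By \eqref{B3} and \eqref{Bt}, the right-hand side is at most $C(E_1E_2E_3)^{1/2}\le E_3+CE_1E_2$. Moreover, $(E_1^2)'\le CE_1^3\le CE_1E_2$ by \eqref{D1}. Hence
\begin{equation}\label{D2}
E_2'+E_3\le CE_1E_2 .
\end{equation}
By \eqref{D1} and \eqref{D2}, the function $F=E_1+(t-s)E_2$ satisfies
\[
F'+(t-s)E_3\le CE_1F\quad\text{for }t\ge s,\qquad F(s)=E_1(s)\le Ce^{-\gamma s}.
\]
Gronwall's inequality yields \eqref{key}.
\end{proof}

\subsection{Uniform bounds of $\int_0^\infty\|\nabla u\|_\infty\,dt$ and of $\nabla\rho$}

\begin{lemma}\label{Lgrad}
For all $t\ge0$ and $\kappa\in\{2,\ell\}$, we have $\|\nabla\rho(t)\|_\kappa\le C\|\nabla\rho_0\|_\kappa$.
\end{lemma}

\begin{proof}
By \eqref{I4} and \eqref{B3}, $\|\nabla u\|_\infty\le C(E_1E_3)^{1/4}$. H\"older's inequality and \eqref{key} give
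\[
\int_0^\infty\|\nabla u\|_\infty\,dt\le C\Big(\int_0^\infty tE_3\,dt\Big)^{1/4}\Big(\int_0^\infty t^{-1/3}e^{-\gamma t/3}\,dt\Big)^{3/4}\le C .
\]
Along the measure-preserving flow of $u$, the quantity $|\nabla\rho|$ grows at most by the factor $\exp\int_0^\infty\|\nabla u\|_\infty\,dt$. Since $\|\nabla\rho_0^k\|_\kappa\le\|\nabla\rho_0\|_\kappa$, the lemma follows.
\end{proof}

\subsection{Exponential decay of $E_3$ and the estimate of $\sqrt\rho\,u_{tt}$}

\begin{lemma}\label{Ltop}
For $0<\tau\le1$ and $t\ge\tau$,
\begin{equation}\label{top}
E_3(t)+\int_t^\infty\|\sqrt\rho\,u_{tt}\|_2^2\,ds\le C_\tau e^{-\gamma t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\|u_t\|_V^2+\int\rho_t|a|^2$. From \eqref{Bt}, $E_1E_2\le E_3$ and Young's inequality,
\begin{equation}\label{equiv}
G\le CE_3,\qquad E_3\le2G+CE_1E_2 .
\end{equation}
We test \eqref{appt} with $2u_{tt}$. Using \eqref{polar} and $2a\cdot u_{tt}=(|a|^2)_t-2a\cdot b_t$, we get
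\begin{equation}\label{G}
G'+\int\rho\big(|a_t|^2+|u_{tt}|^2\big)=\int\rho|b_t|^2+2\int\rho_t\,a\cdot b_t+\int\rho_{tt}|a|^2 .
\end{equation}
Since $\rho_{tt}=-\dv(\rho u)_t$, the last integral equals $\int(\rho u)_t\cdot\nabla|a|^2$. The right-hand side of \eqref{G} is thus at most
\[
C\|b_t\|_2^2+2\|\rho_t\|_2\|a\|_q\|b_t\|_r+2\|(\rho u)_t\|_2\|a\|_q\|\nabla a\|_r .
\]
On the time interval $[\tau/2,\infty)$ we have $E_1+E_2\le C_\tau$ by \eqref{key}. So $\|u\|_\infty+\|\nabla u\|_n\le C_\tau$ there, by \eqref{I3} and \eqref{B2}. Together with Lemma \ref{Lgrad}, this gives
\begin{gather*}
\|\rho_t\|_2\le\|u\|_\infty\|\nabla\rho\|_2\le C_\tau,\qquad
\|(\rho u)_t\|_2\le\|\rho_t\|_2\|u\|_\infty+\|\rho u_t\|_2\le C_\tau,\\
\|b_t\|_r\le\|u_t\|_q\|\nabla u\|_n+\|u\|_\infty\|\nabla u_t\|_r\le C_\tau E_3^{1/2}.
\end{gather*}
In view of \eqref{B3}, we conclude that
\begin{equation}\label{D3}
G'+\|\sqrt\rho\,u_{tt}\|_2^2\le C_\tau E_3\qquad\text{on }[\tau/2,\infty).
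\end{equation}

Fix $t\ge\tau$. Estimate \eqref{key} with $s=t-\tau$ shows that
\[
\sup_{[t,\infty)}E_1E_2+\int_{t-\tau/2}^\infty E_3\,ds\le C_\tau e^{-\gamma t}.
\]
In particular, $E_3(t_0)\le C_\tau e^{-\gamma t}$ for some $t_0\in[t-\tau/2,t]$. Integrating \eqref{D3} from $t_0$ to any $T\ge t$ and using \eqref{equiv} at both ends, we obtain
\[
E_3(T)+\int_t^T\|\sqrt\rho\,u_{tt}\|_2^2\,ds\le C_\tau e^{-\gamma t}.
\]
Taking $T=t$ and $T\to\infty$ proves \eqref{top}.
\end{proof}

\subsection{Existence, decay and uniqueness}

We now denote the approximate solutions by $(\rho^k,u^k)$ and their accelerations by $a^k$. Below, $B$ is an arbitrary ball, $0<\tau\le1$ and $T>\tau$.

\smallskip
\noindent\emph{Passage to the limit.}
By Lemmas \ref{Lmain} and \ref{Lgrad}, the norms $\|\rho^k_t\|_m\le\|u^k\|_q\|\nabla\rho^k\|_\ell$ are bounded uniformly in $k$ and $t$. So $\rho^k$ is bounded in $W^{1,m}((0,T)\times B)$. By Lemmas \ref{Lmain} and \ref{Ltop}, $u^k$ is bounded in $H^1((\tau,T)\times B)$. Rellich's theorem provides a subsequence with $(\rho^k,u^k)\to(\rho,u)$ almost everywhere in $(0,\infty)\times\R^n$. As $\rho^k$ is uniformly bounded and $u^k$ is bounded in $L^\infty(0,\infty;L^q)$ with $q>2$, the sequences $\rho^k$, $\sqrt{\rho^k}$, $u^k$ and $\rho^ku^k$ converge strongly in $L^2((0,T)\times B)$. The sequences $\nabla u^k$ and $u^k_t$ converge weakly in $L^2((\tau,T)\times B)$.

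It follows that $\rho_t+\dv(\rho u)=0$ and that $a^k\to a:=u_t+u\cdot\nabla u$ in distributions, hence weakly in $L^2(\tau,T;L^q)$ by \eqref{B3} and \eqref{top}. By lower semicontinuity, $0\le\rho\le\|\rho_0\|_\infty$, $\|\rho\|_m\le\|\rho_0\|_m$, the bounds of Lemma \ref{Lgrad} hold for $\rho$, and
\begin{gather}
\|u(t)\|_V^2\le Ce^{-\gamma t},\qquad \int_0^\infty\big(\|Au\|_2^2+t\|a\|_q^2\big)\,dt\le C,\label{lim1}\\
\|u_t(t)\|_V^2+\|a(t)\|_q^2\le C_\tau e^{-\gamma t}\qquad(t\ge\tau),\label{lim2}
\end{gather}
the pointwise bounds being valid for almost every $t$. The products $\rho^ka^k$ converge to $\rho a$ in distributions. They are bounded in $L^2((0,\infty)\times\R^n)$ by \eqref{B2} and Lemma \ref{Lmain}, so they converge weakly in that space. Since $\PP_k$ is self-adjoint and tends strongly to $\PP$, we arrive at
\begin{equation}\label{limeq}
\PP(\rho a)+Au=0 .
\end{equation}
This is the momentum equation in \eqref{NS}, with $p=(-\Delta)^{-1}\dv(\rho a)$.

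Note that $\rho$ is Lipschitz in time with values in $L^m$, and $u$ is locally Lipschitz on $(0,\infty)$ with values in $V$. At a time $t$ in the exceptional null set, we define $u_t(t)$ as a weak limit in $V$ of its values at nonexceptional times $t_j\downarrow t$. Then \eqref{lim1}--\eqref{limeq} hold without exceptional times.

By \eqref{top}, along a further subsequence $\sqrt{\rho^k}\,u^k_{tt}\rightharpoonup g$ in $L^2((\tau,\infty)\times\R^n)$ for every $\tau$, and $\nabla u^k_t\rightharpoonup\nabla u_t$ in $L^2((\tau,T)\times B)$. The continuity equation gives, with summation over $i$,
\[
\sqrt{\rho^k}\,\big(\sqrt{\rho^k}\,u^k_{tt}\big)=(\rho^ku^k_t)_t+\partial_i(\rho^ku^k_i\,u^k_t)-\rho^ku^k\cdot\nabla u^k_t .
\]
Each product here has one strongly and one weakly convergent factor. In the limit we obtain $\sqrt\rho\,g=(\rho u_t)_t-\rho_tu_t$, that is, $\sqrt\rho\,u_{tt}\in L^2(\tau,\infty;L^2)$.

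As for the initial data, $(\rho^ku^k)_t=\rho^k_tu^k+\rho^ku^k_t$ is bounded in $L^2(0,1;L^1(B))$, because $\frac1m+\frac1q<1$ and $\int_0^\infty E_2\,dt\le C$. Hence, with $K$ independent of $k$,
\[
\|\rho^k(t)-\rho_0^k\|_m+\|\rho^ku^k(t)-\rho_0^k\,\PP_ku_0\|_{L^1(B)}\le K\sqrt t\qquad(0<t\le1).
\]
Letting $k\to\infty$, we see that $(\rho,\rho u)$ takes the initial value $(\rho_0,\rho_0u_0)$.

\smallskip
\noindent\emph{Regularity and decay.}
Since $\ell>m$, we have $\|\rho a\|_m\le\|\rho\|_\ell\|a\|_q\le C\|a\|_q$. Also $\|\rho a\|_q\le C\|a\|_q$, and the exponents $2$ and $r$ lie between $m$ and $q$. By \eqref{limeq}, the boundedness of the Riesz transforms and Sobolev's inequality,
\[
\|Au\|_{L^2\cap L^q}+\|p\|_{H^1\cap W^{1,q}}\le C\big(\|\rho a\|_m+\|\rho a\|_2+\|\rho a\|_r+\|\rho a\|_q\big)\le C\|a\|_q .
\]
Moreover, $\|\sqrt\rho\,u_t\|_2^2\le\|\rho\|_m\|u_t\|_q^2\le C\|u_t\|_V^2$. Thus \eqref{lim1} and \eqref{lim2} give the rest of \eqref{class} and, with $\tau=1$, the estimate \eqref{decay}.

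\smallskip
\noindent\emph{Uniqueness.}
Let $(\trho,\tu,\widetilde p)$ be any solution in the class \eqref{class} with the same initial density and momentum. We work on $(0,T)$ and allow the constants to depend on both solutions. The differences $\delta=\trho-\rho$ and $w=\tu-u$ satisfy
\begin{gather}
\delta_t+\tu\cdot\nabla\delta=-w\cdot\nabla\rho,\label{U1}\\
\trho\,(w_t+\tu\cdot\nabla w)+Aw+\nabla(\widetilde p-p)=-\delta\,a-\trho\,w\cdot\nabla u .\label{U2}
\end{gather}
Since $\trho_t=-\tu\cdot\nabla\trho\in L^\infty(0,T;L^m)$, both densities are Lipschitz from $[0,T]$ to $L^m$ and equal $\rho_0$ at $t=0$.

We first check that $\int\trho|w|^2\to0$ as $t\to0$. Every sequence of times tending to zero has a subsequence along which $w$ converges, weakly in $V$ and strongly in $L^2_{\rm loc}$, to some $w_*$. Equality of the initial momenta gives $\rho_0w_*=0$. The claim then follows, on taking $B$ large, from
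\[
\int\trho|w|^2\le\int_B\rho_0|w|^2\,dx+\big(\|\trho-\rho_0\|_m+\|\rho_0\|_{L^m(\R^n\setminus B)}\big)\|w\|_q^2 .
\]

For almost every $t$, the fields $\tu|\delta|^m$ and $\trho\,\tu|w|^2$ and their divergences are integrable, by \eqref{class}, \eqref{I1} and \eqref{I3}. These divergences therefore have integral zero. Testing \eqref{U1} with $|\delta|^{m-2}\delta$ now gives
\begin{equation}\label{U3}
\|\delta(t)\|_m^2\le\Big(\int_0^t\|w\|_q\|\nabla\rho\|_\ell\,ds\Big)^2\le Ct\int_0^t\|w\|_V^2\,ds .
\end{equation}
The terms of \eqref{U2} that contain a density belong to $L^2\cap L^{q/(q-1)}$. We may thus test \eqref{U2} with $\PP_kw$ and let $k\to\infty$. Since $w$ is locally Lipschitz from $(0,T)$ to $L^q$, we obtain
\begin{align*}
\frac12\frac d{dt}\int\trho|w|^2+\|w\|_V^2
&\le\|\delta\|_m\|a\|_q\|w\|_q+\|\trho\,w\|_2\|w\cdot\nabla u\|_2\\
&\le\frac12\|w\|_V^2+C\|a\|_q^2\|\delta\|_m^2+C\int\trho|w|^2 .
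\end{align*}
By \eqref{U3}, the function $Y(t)=\int\trho|w|^2+\int_0^t\|w\|_V^2\,ds$ satisfies
\[
Y'\le C\big(1+t\|a\|_q^2\big)Y,\qquad Y(0+)=0 .
\]
The coefficient is integrable on $(0,T)$ by \eqref{lim1}, so $Y=0$. Hence $w=0$, then $\delta=0$ by \eqref{U3}, and $\widetilde p=p$ by \eqref{U2}. Theorem \ref{main} is proved. \qed

\appendix
\section{The initial trace of the velocity}

The set $\mathcal K=\{v\in V:\ \rho_0v=\rho_0u_0\}$ is a closed affine subspace of $V$. Let $u_*$ be its unique element of least norm.

\begin{thm}\label{trace}
The solution of Theorem \ref{main} satisfies $u(t)\to u_*$ strongly in $V$ as $t\to0$.
\end{thm}

\begin{proof}
By uniqueness, the data $(\rho_0,u_0)$ and $(\rho_0,u_*)$ produce the same solution, so we may construct it from the latter. Then \eqref{D1} and \eqref{key} give $E_1'\le C$, and in the limit $\|u(t)\|_V^2\le\|u_*\|_V^2+Ct$. Every weak limit point of $u(t)$ as $t\to0$ lies in $\mathcal K$ and has norm at most $\|u_*\|_V$, so it equals $u_*$. Weak convergence and the bound on the norms imply strong convergence.
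\end{proof}

\begin{rem}
If $\rho_0>0$ almost everywhere, then $\mathcal K=\{u_0\}$ and $u(t)\to u_0$ in $V$. In general, suppose that a solution in the class \eqref{class} has the initial traces $\rho_0$ and $u_0$ in the sense of distributions. Since $\rho(t)\to\rho_0$ in $L^m$ and $u(t)\rightharpoonup u_0$ in $L^q$, its initial momentum is $\rho_0u_0$. It is therefore the solution of Theorem \ref{main}, and $u_0=u_*$.
\end{rem}

\end{document}
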